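\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[letterpaper,margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cart}{\boxempty}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title{On Baker's gonality conjecture for Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aidun and Morrison that every nontrivial Cartesian product of connected multigraphs satisfies Baker's gonality conjecture. Each factor supplies a divisor of positive rank on the product. If the factors have $m$ and $n$ vertices and the product has genus $g$, the degrees of these two divisors add up to exactly $g+3-(m-2)(n-2)$, so one of them is at most $(g+3)/2$. The proof starts from the definitions, has no cases, and does not use the Riemann-Roch theorem.
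\end{abstract}

\section{Introduction}

Baker and Norine \cite{bn} showed that much of the divisor theory of algebraic curves has a counterpart on a connected multigraph $G=(V,E)$. Divisors become placements of chips on the vertices, linear equivalence becomes chip-firing, and the genus becomes $g(G)=|E|-|V|+1$. The \emph{gonality} $\gon(G)$ is the least number of chips in a placement from which a chip can be brought to any prescribed vertex, leaving no vertex in debt. The Brill-Noether bound on the gonality of a curve led Baker to the following prediction.

\begin{conjecture}[The gonality conjecture, \cite{baker}]\label{conjecture:gonality}
Every graph $G$ satisfies $\gon(G)\leq\left\lfloor\frac{g(G)+3}{2}\right\rfloor$.
\end{conjecture}

Atanasov and Ranganathan \cite{ar} proved this in genus at most $5$, and the general case is listed as open in \cite{mp}. Aidun and Morrison proved it for Cartesian products. Our purpose is to give a simpler proof of their result.

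\begin{theorem}[Theorem 1.2 in \cite{am}]\label{theorem:main}
If $G$ and $H$ are connected multigraphs, neither of which is a single vertex, then
\[\gon(G\cart H)\leq\left\lfloor\frac{g(G\cart H)+3}{2}\right\rfloor.\]
\end{theorem}

We need only one fact about gonality. It is also an ingredient of the proof in \cite{am}, where it is obtained with the help of the Riemann-Roch theorem for graphs; we will prove it directly.

\begin{proposition}\label{prop:upperbound}
All graphs $G$ and $H$ satisfy $\gon(G\cart H)\leq |V(H)|\cdot(g(G)+1)$.
\end{proposition}

The argument in \cite[\S 4]{am} begins by ordering the two factors. It makes one estimate when $|V(H)|\geq 4$, and another when $g(H)\geq 2$, the latter resting on the sharper bound $\gon(H)\leq g(H)$ that comes from the canonical divisor. Five possibilities for $H$ remain, and these take four further computations. In three of those computations the bounds coming from the two factors are played against each other, and this is the closest precedent for what we do. Our observation is that \emph{adding} Proposition \ref{prop:upperbound} to its mirror image settles every product at once, because the difference between $g(G\cart H)+3$ and the sum factors as $(|V(G)|-2)(|V(H)|-2)$. The ordering, the sharper bound, and all of the cases then become unnecessary. Later work on the gonality of products \cite{hjjs,scramble,speeter} has concentrated on lower bounds and exact values, and we know of no previous proof of Theorem \ref{theorem:main} besides that of Aidun and Morrison.

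Section \ref{section:upperbound} contains the definitions and the proof of Proposition \ref{prop:upperbound}, and Section \ref{section:conjecture} deduces Theorem \ref{theorem:main}. Section \ref{section:equality}, which is not needed for the theorem, shows that the same computation explains why only finitely many nontrivial products attain the bound.

\section{Background and the upper bound}\label{section:upperbound}

All our graphs are finite and connected, and may have multiple edges but no loops. The \emph{Cartesian product} $G\cart H$ has vertex set $V(G)\times V(H)$. Its edges form a copy of $G$ on $V(G)\times\{w\}$ for each $w\in V(H)$, and a copy of $H$ on $\{v\}\times V(H)$ for each $v\in V(G)$.

A \emph{divisor} on $G=(V,E)$ is a function $D\colon V\to\mathbb{Z}$, and we say that $v$ holds $D(v)$ chips. The \emph{degree} of $D$ is $\deg(D)=\sum_v D(v)$, and $D$ is \emph{effective} if it has no negative value. To \emph{fire} a set $A\subseteq V$ is to send one chip along every edge from $A$ to $V\setminus A$. This has the same effect as firing the vertices of $A$ one at a time, and it is undone by firing $V\setminus A$. Divisors related by a sequence of firings are \emph{equivalent}, written $D\sim F$. A divisor has \emph{positive rank} if, for each vertex $q$, it is equivalent to an effective divisor with at least one chip on $q$. The \emph{gonality} $\gon(G)$ is the least degree of such a divisor.

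The following lemma is standard \cite[Theorem 1.9]{bn}, and we include a proof to keep the paper self-contained. The extremal choice below is a version of Baker and Norine's construction of reduced divisors, and the count that follows it is the burning process of Dhar \cite{dhar}.

\begin{lemma}\label{lemma:genus}
Every effective divisor $D$ of degree $g(G)+1$ on a graph $G=(V,E)$ has positive rank.
\end{lemma}

\begin{proof}
Fix $q\in V$. List the vertices in order of distance from $q$, so that $q$ comes first and every other vertex has an earlier neighbor. Among the finitely many effective divisors equivalent to $D$, let $F$ be the lexicographically largest with respect to this list.

Firing a nonempty set $A\subseteq V\setminus\{q\}$ makes $F$ lexicographically larger, since the vertices listed before the first vertex of $A$ lose nothing, and at least one of them gains a chip. The result therefore cannot be effective, which means that some $v\in A$ satisfies
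\[F(v)\leq \#\{\text{edges from $v$ to $V\setminus A$}\}-1.\]
Starting from $A=V\setminus\{q\}$, remove such a vertex from $A$ repeatedly until $A$ is empty, and add up the $|V|-1$ inequalities obtained. Each edge is counted exactly once, namely when its last endpoint remaining in $A$ is removed. Hence
\[\deg(F)-F(q)\leq |E|-(|V|-1)=g(G),\]
and so $F(q)\geq 1$.
\end{proof}

To pass to the product, we repeat a divisor on every copy of $G$, as in \cite[Proposition 1.3]{am}.

\begin{proof}[Proof of Proposition \ref{prop:upperbound}]
For a divisor $D$ on $G$, define a divisor $\widetilde{D}$ on $G\cart H$ by $\widetilde{D}(v,w)=D(v)$. Its degree is $|V(H)|\cdot\deg(D)$. Firing $A\times V(H)$ fires $A$ in every copy of $G$ and moves no chips within the copies of $H$, so $D\sim F$ implies $\widetilde{D}\sim\widetilde{F}$. If $F$ is effective with a chip on $q$, then $\widetilde{F}$ is effective with a chip on $(q,w)$ for every $w$. Thus $\widetilde{D}$ has positive rank whenever $D$ does, and by Lemma \ref{lemma:genus} there is such a $D$ of degree $g(G)+1$.
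\end{proof}

\section{The gonality conjecture for Cartesian products}\label{section:conjecture}

We now apply the upper bound once for each factor.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Suppose that $G$ has $m\geq 2$ vertices and $e$ edges, and that $H$ has $n\geq 2$ vertices and $f$ edges. Then $g(G\cart H)=ne+mf-mn+1$. Adding the bounds that Proposition \ref{prop:upperbound} gives for the isomorphic graphs $G\cart H$ and $H\cart G$, we find
\begin{align*}
2\gon(G\cart H)&\leq n(e-m+2)+m(f-n+2)\\
&=(ne+mf-mn+4)-(mn-2m-2n+4)\\
&=g(G\cart H)+3-(m-2)(n-2)\\
&\leq g(G\cart H)+3.
\end{align*}
Since gonality is an integer, the theorem follows.
\end{proof}

\section{Products that can attain the bound}\label{section:equality}

The third line of this computation is stronger than Theorem \ref{theorem:main}, and keeping track of the slack also recovers the list of candidates for equality found in \cite[\S 5]{am}. In this section only, we quote a consequence of the Riemann-Roch theorem \cite{bn}: a graph of genus $g\geq 2$ has a divisor $K$ of degree $2g-2$ such that $K-F$ is equivalent to an effective divisor for every effective $F$ of degree $g-1$. Subtracting any $g-2$ chips from $K$ then leaves a divisor of degree $g$ and positive rank.

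We write $K_r$ and $P_r$ for the complete graph and the path on $r$ vertices, and $B_2$ for two vertices joined by two edges.

\begin{proposition}\label{prop:equality}
If equality holds in Theorem \ref{theorem:main}, then $G\cart H$ is one of the following:
\begin{itemize}
\item $K_2\cart K_2$, $P_3\cart K_2$, $P_3\cart P_3$, or $B_2\cart B_2$;
\item the product of $K_2$ with a graph of genus $1$ on three, four, or five vertices;
\item the product of two graphs of genus $1$, each on three vertices.
\end{itemize}
\end{proposition}

\begin{proof}
With $m$ and $n$ as before, put $a=g(G)$, $b=g(H)$, and $\gamma=\gon(G\cart H)$. The computation in Section \ref{section:conjecture} can be rewritten as
\[g(G\cart H)+3-2\gamma=\bigl(n(a+1)-\gamma\bigr)+\bigl(m(b+1)-\gamma\bigr)+(m-2)(n-2).\]
All three summands are nonnegative, and by hypothesis their total is at most $1$. If $a\geq 2$, then repeating a positive rank divisor of degree $a$ on every copy of $G$ gives $\gamma\leq na$, making the first summand at least $n\geq 2$. So $a\leq 1$, and likewise $b\leq 1$. Since the first two summands differ by at most their sum, we also have
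\[|n(a+1)-m(b+1)|+(m-2)(n-2)\leq 1.\]
Assume that $m\geq n$. If $n\geq 3$, this forces $m=n=3$ and $a=b$. Otherwise $H$ is $K_2$ or $B_2$. For $H=K_2$ the inequality reads $|2a+2-m|\leq 1$, so either $a=0$ and $m\leq 3$, or $a=1$ and $3\leq m\leq 5$. For $H=B_2$ it forces $m=a+1$, so $G=B_2$.
\end{proof}

Deciding which of these candidates attain the bound requires lower bounds on gonality, which we do not reprove. Aidun and Morrison \cite[\S 5]{am} show that all of them do, apart from the square of the three-vertex graph of genus $1$ other than $K_3$.

\end{document}
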